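\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cv}{\chi_{\mathrm{vec}}}

\title{A Nonlinear Eigenvalue Bound for the Fractional Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s^+$ and $s^-$ be the sums of the squares of the positive and of the negative adjacency eigenvalues of a graph $G$, and let $r=\max\{s^+/s^-,s^-/s^+\}$. Guo and Spiro proved that $\chi_f(G)\ge 1+r$, and Coutinho, Spier and Zhang proved the same bound for the vector chromatic number $\cv(G)$. We show that
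\[\chi_f(G)\ge\cv(G)\ge 1+r+c\,(r-1)^{2/3}\max\{0,2-r\}^2\]
for an absolute constant $c>0$. This improves the earlier bounds whenever they lie strictly between $2$ and $3$, and the exponent $2/3$ is best possible for $\cv$. We also determine the exact maximum of $r$ over all graphs with a homomorphism to a given odd cycle. The main tool is a decay estimate for resolvents that needs no bound on the degrees.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple and have at least one edge. The eigenvalues $\lambda_i$ of a graph are those of its adjacency matrix. The classical spectral lower bound for the chromatic number is Hoffman's inequality $\chi(G)\ge1+\lambda_{\max}/|\lambda_{\min}|$ \cite{Hof}. Wocjan and Elphick \cite{WE} proposed a bound that uses the whole spectrum, through the quantities
\[s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-(G)=\sum_{\lambda_i<0}\lambda_i^2,\qquad r(G)=\max\left\{\frac{s^+(G)}{s^-(G)},\frac{s^-(G)}{s^+(G)}\right\}.\]
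Their conjecture $\chi(G)\ge1+r(G)$ was proved by Ando and Lin \cite{AL}.

This inequality has since been extended to smaller parameters. Write $K_{n;k}$ for the Kneser graph on the $k$-subsets of an $n$-set. The \emph{fractional chromatic number} $\chi_f(G)$ is the least value of $n/k$ for which $G$ has a homomorphism to $K_{n;k}$. The \emph{vector chromatic number} $\cv(G)$ \cite{KMS} is the least real $x\ge2$ for which there are real unit vectors $\y_u$, $u\in V(G)$, with
\begin{equation}\label{eq:vec}
\langle\y_u,\y_v\rangle\le-\frac1{x-1}\qquad\text{for all }uv\in E(G).
\end{equation}
It is well known that $\chi(G)\ge\chi_f(G)\ge\cv(G)$. Guo and Spiro \cite{GS} proved the Ando--Lin bound for $\chi_f$. Coutinho and Spier \cite{CS}, and then Coutinho, Spier and Zhang \cite{CSZ}, proved it for $\cv$, answering a question from \cite{WEA}.

\begin{theorem}[\cite{GS,CS,CSZ}]\label{thm:old}
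Every graph $G$ satisfies $\chi_f(G)\ge\cv(G)\ge1+r(G)$.
\end{theorem}

Elphick, Tang and Zhang \cite{ETZ} found analogous bounds for $\chi_f$ with other powers of the eigenvalues in place of squares. In all of these works, the bound obtained from $r(G)$ is $1+r(G)$. We show that this function of $r(G)$ is not the optimal one.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every graph $G$, with $r=r(G)$, satisfies
\[\chi_f(G)\ge\cv(G)\ge1+r+c\,(r-1)^{2/3}\max\{0,2-r\}^2.\]
\end{theorem}

As $r\to1$ the new term dominates, so the excess over the trivial bound $2$ rises from $r-1$ to order $(r-1)^{2/3}$. The exponent comes from the following inequality, in which the vectors need not satisfy \eqref{eq:vec}. It is a quantitative form of the fact that bipartite graphs have $s^+=s^-$.

\begin{theorem}\label{thm:gen}
There is an absolute constant $C$ such that, for every graph $G$ with $m$ edges and all real unit vectors $\y_u$, $u\in V(G)$,
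\[|s^+(G)-s^-(G)|\le C\Big(m\sum_{uv\in E(G)}\norm{\y_u+\y_v}^6\Big)^{1/2}.\]
In particular, $|s^+(G)-s^-(G)|\le 2^{3/2}C\,m\,(\cv(G)-2)^{3/2}$.
\end{theorem}

Guo and Spiro also showed that $r(G)\le\lambda_{\max}(H)/|\lambda_{\min}(H)|$ if $G$ has a homomorphism to an edge-transitive graph $H$. Theorem~\ref{thm:main} improves this result too, since in that situation
\begin{equation}\label{eq:trans}
\cv(G)\le\cv(H)\le1+\frac{\lambda_{\max}(H)}{|\lambda_{\min}(H)|}.
\end{equation}
This standard inequality is clear for bipartite $H$. Otherwise $H$ is vertex-transitive once its isolated vertices are removed \cite[Lemma 3.2.1]{GR}, and a multiple of the projector onto its least eigenspace is a Gram matrix equal to $1$ on the diagonal and to $\lambda_{\min}/\lambda_{\max}$ on the edges. When $H$ is an odd cycle we obtain the exact bound.

\begin{theorem}\label{thm:cycle}
If $n\ge3$ is odd and $G$ has a homomorphism to $C_n$, then
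\[r(G)\le r(C_n)=\frac{n-1+\sec(\pi/n)}{n+1-\sec(\pi/n)}.\]
\end{theorem}

The right-hand side is $1+\Theta(n^{-3})$, whereas the bound of \cite{GS} is $\sec(\pi/n)=1+\Theta(n^{-2})$. For instance, the Petersen graph has $r=8/7$, and \cite{GS} uses this to exclude a homomorphism to $C_7$. Since $r(C_5)<1.1<8/7<\sec(\pi/5)$, Theorem~\ref{thm:cycle} also excludes a homomorphism to $C_5$, which the earlier bound does not.

\subsection{Tightness and comparison with earlier bounds}\label{sec:tight}

Complete graphs have $\chi_f=1+r$, so no positive term can be added to Theorem~\ref{thm:old} at $r=1$ or $r=2$. Odd cycles have $r-1=\Theta(n^{-3})$, while the right-hand side of \eqref{eq:trans} is $2+\Theta(n^{-2})$ for $H=C_n$. Thus the exponent $2/3$ cannot be lowered, either for $\cv$ or for edge-transitive targets, and the exponent $3/2$ in Theorem~\ref{thm:gen} cannot be raised.

Hoffman's bound also holds for $\cv$, but it does not imply Theorem~\ref{thm:main}. For the disjoint union of $C_n$ and $K_{1,4}$, with $n$ odd, Hoffman's bound is $2$ and Theorem~\ref{thm:old} gives $2+\Theta(n^{-3})$. Theorem~\ref{thm:main} gives $2+\Theta(n^{-2})$, which is the true order of $\cv$.

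For $\chi_f$ alone we have not determined the optimal exponent, but the Kneser graphs $K_{2k+1;k}$ show that it is at least $1/2$. Put $N=k+1$. Their eigenvalues are $(-1)^{N-j}j$ with multiplicity $\frac jN\binom{2N}{N-j}$, for $1\le j\le N$. The identities
\[\sum_{j=1}^N(-1)^jj\binom{2N}{N-j}=-\binom{2N-2}{N-1},\qquad (N^2-j^2)\binom{2N}{N-j}=2N(2N-1)\binom{2N-2}{N-1-j}\]
give $|s^+-s^-|=\binom{2k}k/(2k-1)$. As $s^++s^-=(2k+1)\binom{2k}k$, these graphs have
\begin{equation}\label{eq:odd}
r=1+\frac1{2k^2-1},\qquad\chi_f=2+\frac1k.
\end{equation}

\subsection{Organization and notation}

Section~\ref{sec:main} states two lemmas and proves the three new theorems. The lemmas are proved in Sections~\ref{sec:line} and~\ref{sec:gap}, and Section~\ref{sec:open} lists open problems.

\textbf{Notation.} Matrices may be complex. We write $\circ$ for the Schur product and $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ for the singular values of $M$, padded with zeros. The Frobenius, trace and operator norms are $\norm M$, $\norm M_1$ and $\op M$. For Hermitian $M$ we put $|M|=(M^2)^{1/2}$ and define $s^\pm(M)$ as for graphs, so that $s^+(M)-s^-(M)=\tr(M|M|)$. We use $\norm{MN}_1\le\norm M\norm N$ and the inequalities \cite[Theorem 3.3.16]{HJ}
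\begin{equation}\label{eq:fan}
\sigma_{j+k-1}(M+N)\le\sigma_j(M)+\sigma_k(N),\qquad\sigma_{j+k-1}(MN)\le\sigma_j(M)\sigma_k(N).
\end{equation}
For a set $\Omega$ of indices, $P_\Omega$ is the diagonal projector onto the coordinates in $\Omega$. All constants implied by $O(\cdot)$ are absolute.

\section{Random projections: proof of the main results}\label{sec:main}

We first outline the argument. Suppose that adjacent vertices receive nearly antipodal vectors. Projecting onto a random line, as in \cite{GW,KMS}, gives real numbers $g_u$ with $g_u\approx-g_v$ on most edges. Among the vertices where $|g|$ is large, the sign of $g$ is then nearly a bipartition. A vertex with $g_u\ge2$ can therefore contribute to $\tr(A|A|)$ only through the exceptional edges or through the distant region where $g$ is near $0$. Our main lemma bounds this contribution.

\begin{lemma}\label{lem:line}
Let $A$ be a Hermitian matrix indexed by $V$ with $\norm A=1$. Let $g\in\mathbb R^V$ and $\theta>0$ satisfy
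\[\sum_{u,v}|A_{uv}|^2\,|g_u+g_v|^6\le\theta^6,\]
and let $S=\{u:g_u\ge2\}$. Then $|\tr(P_SA|A|)|=O(\theta^3)$.
\end{lemma}

This handles graphs with $\cv$ close to $2$. The second lemma covers the rest of the interval.

\begin{lemma}\label{lem:gap}
There is an absolute constant $c_0>0$ such that, if $x=\cv(G)$ lies in $(2,3)$, then
\[x-1-r(G)\ge c_0(x-2)^2(3-x)^2.\]
\end{lemma}

We defer both proofs and first derive the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $A$ be the adjacency matrix, let $\mathbf z$ be a standard Gaussian vector, and put $g_u=\langle\mathbf z,\y_u\rangle$. Lemma~\ref{lem:line}, applied to $A/\sqrt{2m}$, gives
\[|\tr(P_SA|A|)|=O\Big(\Big(m\sum_{uv\in E(G)}|g_u+g_v|^6\Big)^{1/2}\Big).\]
(If the sum vanishes, let $\theta\to0$.) Each $g_u$ is standard normal, so $\mathbb EP_S=p_0I$ for an absolute constant $p_0>0$. Also $\mathbb E|g_u+g_v|^6=15\norm{\y_u+\y_v}^6$. Taking expectations and using Jensen's inequality proves the first assertion. The second follows because \eqref{eq:vec} implies $\norm{\y_u+\y_v}^2\le2(x-2)$.
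\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=\cv(G)$ and $\gamma=x-1-r$. By Theorem~\ref{thm:old} we have $\gamma\ge0$, so we may assume $1<r<2$. Since $|s^+-s^-|=2m(r-1)/(r+1)$, Theorem~\ref{thm:gen} gives $x-2\ge c_1(r-1)^{2/3}$ for an absolute constant $c_1>0$. If $(r-1)^{1/3}\le c_1/2$, then
\[\gamma=(x-2)-(r-1)\ge\frac{c_1}2(r-1)^{2/3},\]
which suffices. We are also done if $\gamma\ge(2-r)/2$. In the remaining case
\[x-2\ge r-1>(c_1/2)^3\qquad\text{and}\qquad3-x=2-r-\gamma>(2-r)/2,\]
and Lemma~\ref{lem:gap} gives $\gamma\ge c_0(c_1/2)^6(2-r)^2/4$.
\end{proof}

For odd cycles, rotational symmetry allows an exact argument. It uses Hein\"avaara's tracial joint spectral measure. The following is the case $f(t)=t_+^2$ of his main theorem, with the measure rescaled. Here $t_\pm=\max\{0,\pm t\}$.

\begin{theorem}[\cite{Hei}]\label{thm:hei}
For any Hermitian matrices $A,A'$ of the same size, there is a positive measure $\nu$ on $\mathbb R^2$ such that $s^+(aA+bA')=\int(a\xi+b\zeta)_+^2\,d\nu(\xi,\zeta)$ for all real $a,b$.
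\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $n=2k+1$ and let $\phi:V(G)\to\mathbb Z_n$ be a homomorphism to $C_n$. Write the adjacency matrix as $A=B+B^T$, where $B$ keeps the entries $A_{uv}$ with $\phi(u)-\phi(v)=1$. Put $A'=i(B-B^T)$ and $\alpha_j=2\pi j/n$. Conjugation by the diagonal unitary matrix with entries $e^{i\alpha_j\phi(u)}$ takes $A$ to $(\cos\alpha_j)A+(\sin\alpha_j)A'$. We apply Theorem~\ref{thm:hei} to these $n$ matrices and to their negatives, and sum over $j$. If $\beta$ denotes the polar angle of $(\xi,\zeta)$, this gives
\[n\,s^\pm(G)=\int(\xi^2+\zeta^2)F_\pm(\beta)\,d\nu,\qquad\text{where}\quad F_\pm(\beta)=\sum_{j=0}^{n-1}\big(\cos(\alpha_j-\beta)\big)_\pm^2.\]
We have $F_++F_-=n/2$. Let $F=F_+-F_-$. Modulo $2\pi$, the angles $\alpha_j$ are the even multiples of $\pi/n$ and the angles $\alpha_j+\pi$ are the odd multiples. Hence $F(\beta+\pi/n)=-F(\beta)$, and for $|\beta|\le\pi/(2n)$ summing a geometric series gives
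\[F(\beta)=\sum_{l=-k}^k(-1)^l\cos^2\Big(\frac{l\pi}n-\beta\Big)=\frac{(-1)^k}2\Big(1-\frac{\cos2\beta}{\cos(\pi/n)}\Big).\]
Thus $|F|$ is largest at $\beta=0$, and
\[\frac{r(G)-1}{r(G)+1}=\frac{|s^+(G)-s^-(G)|}{s^+(G)+s^-(G)}\le\frac{2|F(0)|}n=\frac{\sec(\pi/n)-1}n.\]
The eigenvalues of $C_n$ are $2\cos\alpha_j$, so $s^\pm(C_n)=4F_\pm(0)$ and equality holds for $G=C_n$. (The square energies of odd cycles were studied earlier in \cite{Abi}.)
\end{proof}

\section{Proof of Lemma~\ref{lem:line}}\label{sec:line}

We show that the resolvent of $A$ decays away from $S$. The Combes--Thomas estimate \cite{CT} gives such decay at a rate that depends on a uniform bound such as the maximum degree. We only control the Frobenius norm, so we instead count large singular values and integrate over the spectral parameter.

Fix $A,g,\theta,S$ as in Lemma~\ref{lem:line} and write $P=P_S$. For Hermitian $B$, $t>0$ and $\Omega\subseteq V$, define
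\[T_B(t)=(I-iB/t)^{-1},\qquad\mu_B(\Omega)=\int_0^\infty t\,\norm{P_\Omega T_B(t)P}^2\,dt.\]
Then $\op{T_B(t)}\le1$ and $\sigma_j(T_B(t)-I)\le\sigma_j(B)/t$. Note also that $\mu_B(\Omega)=\sum_{u\in\Omega}\mu_B(\{u\})$.

\begin{lemma}\label{lem:compare}
Let $\Omega$ be disjoint from $S$. Let $B,B'$ be Hermitian with $\norm B,\norm{B'}\le1$ and $P_\Omega BP=P_\Omega B'P=0$. Then
\[\mu_B(\Omega)\le16\qquad\text{and}\qquad\mu_B(\Omega)\le2\mu_{B'}(\Omega)+32\norm{B-B'}.\]
\end{lemma}

\begin{proof}
Put $N=B-B'$, $T=T_B(t)$, $T'=T_{B'}(t)$ and $M_t=P_\Omega(T-T')P$. Since $T-T'=(i/t)TNT'$ and $P_\Omega NP=0$,
\[M_t=\frac itP_\Omega\big((T-I)NT'+N(T'-I)\big)P.\]
By \eqref{eq:fan}, $\sigma_{4j-3}(M_t)\le b_j/t^2$, where $b_j=\sigma_j(N)(\sigma_j(B)+\sigma_j(B'))$. Also $\op{M_t}\le2$. Therefore
\[\int_0^\infty t\norm{M_t}^2\,dt\le4\sum_j\int_0^\infty t\min\{4,b_j^2/t^4\}\,dt=8\sum_jb_j\le16\norm N,\]
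where the last step is the Cauchy--Schwarz inequality. This implies the second bound. For the first, take $B'=0$, so that $P_\Omega T'P=0$.
\end{proof}

The next lemma says that a large eigenvalue of $K$ costs only a bounded amount, provided that $F^*KF$ is known to be bounded.

\begin{lemma}\label{lem:rank}
If $K$ is Hermitian, $F$ is a matrix of the same size and $L>0$, then
\[|\tr(F^*KF)|\le\op{F^*KF}\cdot\#\{j:\sigma_j(K)>L\}+L\norm F^2.\]
\end{lemma}

\begin{proof}
Let $k=\#\{j:\sigma_j(K)>L\}$ and write $K=K'+K''$, where $K'$ has rank $k$ and $\op{K''}\le L$. The first $k$ singular values of $F^*KF$ are each at most $\op{F^*KF}$. By \eqref{eq:fan} we have $\sigma_{k+j}(F^*KF)\le\sigma_j(F^*K''F)$, so the others sum to at most $\norm{F^*K''F}_1\le L\norm F^2$.
\end{proof}

We now bring in the function $g$. Put
\[\ell_{uv}=|g_u+g_v|,\qquad h_u=\max\{0,2-|g_u|\},\qquad\Omega_a=\{u:h_u\ge a\}.\]
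Then $h$ vanishes on $S$, and $|h_u-h_v|\le\ell_{uv}$. Let $\partial_a$ be the set of ordered pairs $(u,v)$ with exactly one member in $\Omega_a$. For $0<d\le1$, let $A_d$ be obtained from $A$ by setting to zero all entries with $\ell_{uv}>d/4$. We have
\begin{equation}\label{eq:trunc}
\norm{A_d}\le1,\qquad\norm{A-A_d}\le(4\theta/d)^3,\qquad P_{\Omega_{d/2}}A_dP=0.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $0<d\le1$, $B=A_d$ and $\Psi_t=T_B(t)P$. There is an $a\in[3d/4,d]$ with the following property. Suppose that $J$ is Hermitian and that
\begin{enumerate}
\item[(i)] $|J_{uv}|\le|B_{uv}|$ for $(u,v)\in\partial_a$, and $J_{uv}=0$ for all other pairs;
\item[(ii)] $\op{\Psi_t^*J\Psi_t}\le2t$ for all $t>0$.
\end{enumerate}
Then
\[\int_0^\infty|\tr(\Psi_t^*J\Psi_t)|\,dt\le\frac1{16}\mu_B(\Omega_{d/2})+2^{21}(\theta/d)^3.\]
\end{lemma}

\begin{proof}
Consider any $a\in[3d/4,d]$ and any $J$ satisfying (i) and (ii). Let $W$ be the diagonal matrix with entries $(1+|h_u-a|/\theta)^{-1}$ for $u\in\Omega_{d/2}$ and $0$ elsewhere. If $J_{uv}\ne0$, then $a$ lies between $h_u$ and $h_v$. So $|h_u-a|$ and $|h_v-a|$ are at most $\ell_{uv}\le d/4$, and in particular $u,v\in\Omega_{d/2}$. Hence $J=WKW$ for a Hermitian matrix $K$ supported on $\partial_a$, with
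\[|K_{uv}|\le|A_{uv}|(1+\ell_{uv}/\theta)^2.\]
Let $\kappa=d/(128\theta)$, and apply Lemma~\ref{lem:rank} with $F=W\Psi_t$ and $L=\kappa t$. Since
\[\int_0^\infty2t\cdot\#\{j:\sigma_j(K)>\kappa t\}\,dt=\kappa^{-2}\norm K^2,\]
we obtain
\begin{equation}\label{eq:avg}
\int_0^\infty|\tr(\Psi_t^*J\Psi_t)|\,dt\le\kappa^{-2}\sum_{(u,v)\in\partial_a}|A_{uv}|^2(1+\ell_{uv}/\theta)^4+\kappa\sum_{u\in\Omega_{d/2}}\frac{\mu_B(\{u\})}{(1+|h_u-a|/\theta)^2}.
\end{equation}

The right-hand side does not depend on $J$, and we average it over $a$. A pair $(u,v)$ lies in $\partial_a$ for a set of $a$ of measure at most $\ell_{uv}$. As $z(1+z)^4\le16(1+z^6)$ for $z\ge0$, the hypothesis of Lemma~\ref{lem:line} gives
\[\sum_{u,v}|A_{uv}|^2\ell_{uv}(1+\ell_{uv}/\theta)^4\le32\theta.\]
Also $\int_{\mathbb R}(1+|h_u-a|/\theta)^{-2}\,da=2\theta$. Thus for some $a\in[3d/4,d]$ the right-hand side of \eqref{eq:avg} is at most
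\[\frac4d\Big(32\theta\kappa^{-2}+2\theta\kappa\,\mu_B(\Omega_{d/2})\Big)=2^{21}(\theta/d)^3+\frac1{16}\mu_B(\Omega_{d/2}).\qedhere\]
\end{proof}

We apply Lemma~\ref{lem:cut} twice, first to a commutator and then to an anticommutator.

\begin{lemma}\label{lem:decay}
We have $\mu_{A_1}(\Omega_{1/2})=O(\theta^3)$.
\end{lemma}

\begin{proof}
Let $f(d)=\mu_{A_d}(\Omega_d)$ for $0<d\le1$. Note that $\norm{A_d-A_{d/2}}\le\norm{A-A_{d/2}}$. By Lemma~\ref{lem:compare} and \eqref{eq:trunc}, we have $f(d)\le16$ and
\begin{equation}\label{eq:half}
\mu_{A_d}(\Omega_{d/2})\le2f(d/2)+32(8\theta/d)^3.
\end{equation}
Take $B,\Psi_t,a$ from Lemma~\ref{lem:cut} and put $Q=P_{\Omega_a}$. The Hermitian matrix $J=i(QB-BQ)$ satisfies (i). By definition,
\begin{equation}\label{eq:res}
(tI-iB)\Psi_t=tP.
\end{equation}
Multiply \eqref{eq:res} on the left by $\Psi_t^*Q$ and add the adjoint equation. Since $QP=0$, the result is
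\[\Psi_t^*J\Psi_t=2t\,\Psi_t^*Q\Psi_t.\]
So (ii) holds, and the integral in Lemma~\ref{lem:cut} equals $2\mu_B(\Omega_a)\ge2f(d)$. That lemma and \eqref{eq:half} give $f(d)\le\frac1{16}f(d/2)+O(\theta^3/d^3)$, or equivalently
\[d^3f(d)\le\tfrac12(d/2)^3f(d/2)+O(\theta^3).\]
As $f$ is bounded, iterating gives $d^3f(d)=O(\theta^3)$ for all $0<d\le 1$. Now use \eqref{eq:half} with $d=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Take $B,\Psi_t,a$ from Lemma~\ref{lem:cut} with $d=1$. Every $u\notin\Omega_a$ has $|g_u|>1$. Let $\Sigma$ be the diagonal matrix with entries $\sgn(g_u)$ for $u\notin\Omega_a$ and $0$ for $u\in\Omega_a$. If $u,v\notin\Omega_a$ and $B_{uv}\ne0$, then $|g_u+g_v|\le1/4$, so $g_u$ and $g_v$ have opposite signs. Hence $J=\Sigma B+B\Sigma$ satisfies (i), and $PBP=0$.

Since $\Sigma P=P$, equation \eqref{eq:res} gives $\Psi_t^*\Sigma(tI-iB)\Psi_t=tPT_B(t)^*P$. Subtracting this from its adjoint, we find
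\[\Psi_t^*J\Psi_t=-it\,P\big(T_B(t)-T_B(t)^*\big)P=2t^2PB(t^2I+B^2)^{-1}P=-2PB^3(t^2I+B^2)^{-1}P,\]
where the last step uses $PBP=0$. The first equality shows that (ii) holds. As $\int_0^\infty\lambda^3(t^2+\lambda^2)^{-1}dt=\frac\pi2\lambda|\lambda|$ for real $\lambda$, Lemmas~\ref{lem:cut} and~\ref{lem:decay} give
\[\pi\,|\tr(PB|B|)|=\Big|\int_0^\infty\tr(\Psi_t^*J\Psi_t)\,dt\Big|=O(\theta^3).\]

It remains to replace $B$ by $A$. If $(\alpha_j,\mathbf a_j)$ and $(\beta_k,\mathbf b_k)$ are orthonormal systems of eigenpairs of $A$ and $B$, then
\[\big\||A|-|B|\big\|^2=\sum_{j,k}|\langle\mathbf a_j,\mathbf b_k\rangle|^2(|\alpha_j|-|\beta_k|)^2\le\norm{A-B}^2,\]
a known inequality (see \cite{AY}). Writing $A|A|-B|B|=(A-B)|A|+B(|A|-|B|)$ and using \eqref{eq:trunc}, we conclude that
\[|\tr(PA|A|)-\tr(PB|B|)|\le2\norm{A-B}\le128\,\theta^3.\qedhere\]
\end{proof}

\section{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

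We first describe near-equality in Theorem~\ref{thm:old}, starting from the Schur product argument of \cite{GS,CSZ}. We then show that near-equality conflicts with a positivity condition on triples of vectors. Conditions of this kind come from the three-point bounds for codes of Schrijver \cite{Sch} and of Bachoc and Vallentin \cite{BV}.

Let $\Gamma$ be the Gram matrix of unit vectors $\y_u$ satisfying \eqref{eq:vec}, and put
\[p=\frac1x,\qquad q=1-p,\qquad\rho=\frac pq=\frac1{x-1}\in\Big(\frac12,1\Big).\]
Let $\Phi(M)=\Gamma\circ M$. Then $\Phi(M)=\sum_kD_kMD_k$, where the diagonal matrix $D_k$ lists the $k$th coordinates of the $\y_u$, and $\sum_kD_k^2=I$. We will use the fact that Schur multiplication by a Gram matrix of vectors of length at most $1$ does not increase the trace norm. For a rank-one matrix $\mathbf a\mathbf b^*$ this follows from $\sum_k\norm{D_k\mathbf a}\norm{D_k\mathbf b}\le\norm{\mathbf a}\norm{\mathbf b}$, and the singular value decomposition gives the general case.

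Let $A$ be a real multiple of the adjacency matrix with $\norm A=1$ and $s^+(A)\ge s^-(A)$. Write $A=X-Y$, where $X,Y$ are positive semidefinite (PSD) and $XY=0$. Define
\[\Delta=q-\norm X^2=\norm Y^2-p,\qquad Z=pX+qY.\]
Then $\norm Z\le1$, $X=Z+qA$ and $Y=Z-pA$. Since $1+r(G)=1/\norm Y^2$, we have
\begin{equation}\label{eq:Delta}
x-1-r(G)=\frac\Delta{p\norm Y^2}.
\end{equation}

\begin{claim}\label{cl:stab}
We have $\sum_{u,v}(1-\Gamma_{uv})|Z_{uv}|^2\le2\Delta$ and $\norm{\Phi(A)+\rho A}^2\le8\Delta$. In particular $\Delta\ge0$.
\end{claim}

\begin{proof}
Let $\delta_{uv}=-\Gamma_{uv}-\rho$ for $uv\in E(G)$ and $\delta_{uv}=0$ for all other pairs. Let $w_{uv}=1-\Gamma_{uv}-\delta_{uv}$. On the edges $w_{uv}=1+\rho=1/q$, and for all pairs $0\le\delta_{uv}\le\min\{1,w_{uv}\}$. Expanding $Z=X-qA$ and using $\tr(XA)=\norm X^2$ gives
\[\sum w_{uv}|Z_{uv}|^2=\sum w_{uv}|X_{uv}|^2-2\norm X^2+q.\]
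It follows that
\[\sum w_{uv}|Z_{uv}|^2+\sum\delta_{uv}|X_{uv}|^2=\Delta-\sum\Gamma_{uv}|X_{uv}|^2\le\Delta,\]
since $\Gamma\circ X\circ\overline X$ is PSD. The first assertion follows from $1-\Gamma_{uv}\le2w_{uv}$. For the second, $qA=X-Z$ and $q>1/2$ give
\[\norm{\Phi(A)+\rho A}^2=\sum\delta_{uv}^2|A_{uv}|^2\le8\sum\delta_{uv}\big(|X_{uv}|^2+|Z_{uv}|^2\big)\le8\Delta.\qedhere\]
\end{proof}

From now on we write $M\approx M'$ to mean $\norm{M-M'}_1=O(\sqrt\Delta)$. This relation is preserved by $\Phi$.

\begin{claim}\label{cl:mod}
We have $\Phi(Z^2)\approx Z^2$ and $\Phi(ZA)\approx-\rho ZA$.
\end{claim}

\begin{proof}
Both $\sum_k\norm{D_kZ-ZD_k}^2$ and $\norm{\Phi(Z)-Z}^2$ are at most $2\sum(1-\Gamma_{uv})|Z_{uv}|^2\le4\Delta$. For any $M$, the Cauchy--Schwarz inequality gives
\[\norm{\Phi(ZM)-Z\Phi(M)}_1=\Big\|\sum_k(D_kZ-ZD_k)MD_k\Big\|_1\le2\sqrt\Delta\,\norm M.\]
Hence $\Phi(Z^2)\approx Z\Phi(Z)\approx Z^2$. By Claim~\ref{cl:stab}, also $\Phi(ZA)\approx Z\Phi(A)\approx-\rho ZA$.
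\end{proof}

For each vertex $v$, let $\Gamma^{(v)}$ be the Gram matrix of the projections of the vectors $\y_u$ onto $\y_v^\perp$, so that $\Gamma^{(v)}_{uw}=\Gamma_{uw}-\Gamma_{uv}\Gamma_{vw}$. Let $\mathbf a_v$ be column $v$ of $A$, and define
\[N_j=\sum_v(\Gamma^{(v)})^{\circ j}\circ(\mathbf a_v\mathbf a_v^*)\qquad(0\le j\le3),\]
where the exponent denotes a Schur power. Each $N_j$ is PSD, and $N_0=A^2$.

\begin{claim}\label{cl:rec}
For $0\le j\le2$ we have $N_{j+1}\approx\Phi(N_j)-\rho^2N_j$.
\end{claim}

\begin{proof}
Let $\mathbf b_v$ be column $v$ of $\Phi(A)$. Comparing entries shows that
\[\Phi(N_j)-\rho^2N_j-N_{j+1}=\sum_v(\Gamma^{(v)})^{\circ j}\circ(\mathbf b_v\mathbf b_v^*-\rho^2\mathbf a_v\mathbf a_v^*).\]
Each $(\Gamma^{(v)})^{\circ j}$ is PSD with diagonal entries at most $1$. So the trace norm of the right-hand side is at most
\[\sum_v\norm{\mathbf b_v+\rho\mathbf a_v}\big(\norm{\mathbf b_v}+\norm{\mathbf a_v}\big)\le2\norm{\Phi(A)+\rho A}=O(\sqrt\Delta).\qedhere\]
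\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
As $Z$ commutes with $A$, the equation $XY=0$ reads $pqA^2=Z^2+(q-p)ZA$. Applying Claims~\ref{cl:mod} and~\ref{cl:rec} three times gives
\[pqN_3\approx(1-\rho^2)^3Z^2-(q-p)(\rho+\rho^2)^3ZA.\]
Let $\Pi$ be the orthogonal projector onto the range of $X$. Then $\Pi Z^2=p^2X^2$ and $\Pi ZA=pX^2$, so
\[0\le pq\tr(\Pi N_3)=p(1+\rho)^3\norm X^2\big(p(1-\rho)^3-(q-p)\rho^3\big)+O(\sqrt\Delta).\]
Using $p=q\rho$, we compute
\[p(1-\rho)^3-(q-p)\rho^3=-p(1-\rho)(2\rho-1)=-p\rho^2(x-2)(3-x).\]
Since $p>1/3$, $\rho>1/2$ and $\norm X^2\ge1/2$, it follows that $(x-2)(3-x)=O(\sqrt\Delta)$. Finally, $x-1-r(G)\ge\Delta$ by \eqref{eq:Delta}.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

Theorem~\ref{thm:main} determines the order of the best lower bound on $\cv(G)-2$ as $r(G)\to1$. For $\chi_f$, the theorem and \eqref{eq:odd} only place the optimal exponent between $1/2$ and $2/3$.

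\begin{question}
Is there a constant $c>0$ such that $\chi_f(G)\ge2+c\sqrt{r(G)-1}$ for every graph $G$?
\end{question}

In view of Theorem~\ref{thm:cycle}, one may also ask whether $K_{2k+1;k}$ maximizes $r$ among the graphs with a homomorphism to it. This fails for general Kneser graphs, since $K_{6;2}$ contains a triangle but has $s^+=s^-$ \cite{EL}.

Theorem~\ref{thm:main} adds nothing to Theorem~\ref{thm:old} when $r\ge2$, and complete graphs show that nothing can be added at integer values of $r$.

\begin{question}
For which non-integers $x>3$ is $\sup\{r(G):\chi_f(G)\le x\}<x-1$?
\end{question}

Our proofs apply to any nonzero Hermitian matrix supported on the edges of $G$, and in that generality equality does occur at $x=7/2$. Lison\v{e}k, Badzi\c{a}g, Portillo and Cabello \cite{LBPC} found $21$ unit vectors in $\mathbb C^6$, indexed by the pairs from a $7$-set, such that the six pairs containing any given element index an orthonormal basis. Their Gram matrix minus the identity is supported on the edges of $K_{7;2}$. It has eigenvalues $5/2$ and $-1$ with multiplicities $6$ and $15$, so $s^+/s^-=5/2$. A strict improvement on the whole interval $(3,4)$ would therefore have to use more about the adjacency matrix than its zero pattern.

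\end{document}
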